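\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title[Wall-crossing of stable pairs on $\PP^2$]{A Short Proof of the Wall-Crossing Theorem for $\alpha$-stable Pairs on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Chung on the moduli spaces $\bM^\alpha(d,1)$ of $\alpha$-stable pairs on $\PP^2$ for $d=4$ and $5$: every wall-crossing is a smooth blow-up followed by a smooth blow-down, and the map to the moduli space of stable sheaves is a divisorial contraction. We show that all semistable pairs in question are unobstructed, so that a single linear $\CC^*$-action describes every wall. The contraction is obtained from Cramer's rule, which also identifies it with the blow-up of the Brill-Noether locus in both degrees.
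\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Results}
A general line bundle of degree $g$ on a curve of genus $g$ determines a unique effective divisor. Hence the relative Jacobian of smooth plane curves can be compactified either by sheaves or by points on curves. The second compactification is much easier to describe, and moduli spaces of pairs allow one to pass from it to the first.

Let us recall the definitions. We work over $\CC$. A sheaf on $\PP^2$ has \emph{type} $(d,\chi)$ if its Hilbert polynomial is $dm+\chi$, and we call $d=d(F)$ its degree. A \emph{pair} $(s,F)$ is a pure one-dimensional sheaf $F$ with a nonzero section $s$. For a rational number $\alpha>0$, it is \emph{$\alpha$-semistable} if
\begin{equation}\label{eq:def}
\frac{\chi(F')+\delta\alpha}{d(F')}\le \frac{\chi(F)+\alpha}{d(F)}
\end{equation}
for all $0\ne F'\subsetneq F$, where $\delta=1$ if $s\in H^0(F')$ and $\delta=0$ if not. It is \emph{$\alpha$-stable} if these inequalities are strict. Le Potier \cite{LP1} constructed projective moduli spaces $\bM^\alpha(d,\chi)$ of $\alpha$-semistable pairs of type $(d,\chi)$. A \emph{wall} is a value of $\alpha$ admitting strictly semistable pairs. We write $\alpha=\infty$ and $\alpha=0^+$ for values above and below all walls. At the upper end one finds the relative Hilbert scheme $\bB(d,n)$ of $n$ points on plane curves of degree $d$.

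\begin{prop}[{\cite[\S4.4]{He}, \cite[Proposition B.8]{PT}}]\label{prop:PT}
We have $\bM^\infty(d,\chi)\simeq\bB(d,n)$, where $n=\chi+d(d-3)/2$.
\end{prop}

If $0\le n\le d+1$, every subscheme of length $n$ imposes independent conditions on curves of degree $d$. Then $\bB(d,n)$ is a projective bundle over $\mathrm{Hilb}^n(\PP^2)$, so it is a smooth irreducible rational variety of dimension $d^2+\chi$. At the lower end, forgetting the section defines a morphism
\[
\xi:\bM^{0^+}(d,\chi)\longrightarrow\bM(d,\chi)
\]
to the moduli space of semistable sheaves. The purpose of this paper is to give a simple proof of the following theorem of Choi and Chung \cite{CC}.

\begin{theo}[Theorem \ref{thm:flip} and Theorem \ref{thm:forget}]\label{thm:main}
Let $d=4$ or $5$.
\begin{enumerate}
\item The walls between $\bM^\infty(d,1)$ and $\bM^{0^+}(d,1)$ are $\alpha=3$ for $d=4$, and $\alpha=14,9,4,\frac32$ for $d=5$. The moduli spaces on the two sides of each wall are smooth, and they have a common blow-up along smooth centers.
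\item The morphism $\xi:\bM^{0^+}(d,1)\to\bM(d,1)$ is a divisorial contraction, namely the blow-up of the locus $\{h^0(F)\ge2\}$. For $d=4$, the exceptional divisor is a $\PP^1$-bundle over the smooth center $\bM^{0^+}(4,-1)$. For $d=5$, it is the union of a $\PP^1$-bundle over a dense open subset of $\bM^{0^+}(5,-1)$ and a $\PP^2$-bundle over $\bM^{0^+}(5,-4)$.
\end{enumerate}
\end{theo}

In \cite{CC}, the map $\xi$ is described as a blow-up only for $d=4$. Part (1) is proved there by computing extension groups of pairs at each wall, finding the normal bundle of the flipping locus, modifying the universal pair on the blow-up, and applying the Fujiki-Nakano criterion. Part (2) relies on the classification of stable sheaves on quartics and quintics \cite{DM,Ma2}. For a quadric surface, Maican \cite[Theorem 5.7, Proposition 5.8]{Ma3} shortens the recognition of the blow-downs, but takes the construction of the wall-crossing morphism from \cite{CC}.

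Our proof needs neither modifications, nor a contraction criterion, nor the classification. Its starting point is that the cokernel of $s$ has no first cohomology, even for strictly semistable pairs. Consequently the parameter space from which $\bM^\alpha(d,1)$ is constructed is smooth for every $\alpha$. The only nontrivial stabilizer of a closed orbit is $\CC^*$, and it acts with weights $0,\pm1$. In a slice, both blow-ups are then visible in coordinates. This argument treats all types with $d\le5$ and $\chi\le1$ at once. For part (2), we regard $\bM^{0^+}(d,1)$ and $\bM^{0^+}(d,-1)$ as the projectivized kernels of a matrix and of its transpose.

The tools are not new. The linear model of a flip, and the reduction to it by Luna's slice theorem, come from the theory of variation of quotients \cite{BP,Th,DH}. Thaddeus \cite[\S8]{Th} applies that theory to pairs on a curve, and \cite[\S3]{CC} mentions it as a reason to expect flips of some kind. We carry out the reduction directly and quote no theorem on flips. The smoothness criterion for pairs is the usual Petri condition (cf.\ \cite{He}). The matrix description is classical in Brill-Noether theory (cf.\ \cite{KT} for pairs on curves), and the idea of comparing $\chi=1$ with $\chi=-1$ is taken from \cite{CC}.

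\subsection{Outline of the Paper}
In \S2, we prove that semistable pairs are unobstructed. In \S3, we list the walls and prove part (1) of Theorem \ref{thm:main}. In \S4, we prove part (2). In \S5, we read off the Poincar\'e polynomials.

\subsection{Further Cases}
The vanishing $\Ext^2(F,F)=0$ used below fails for the types $(5,2)$ and $(6,1)$. Examples are $\cO_C\oplus\cO_L(3)$ and $\cO_C\oplus\cO_L(5)$, where $C$ is a quartic, respectively a quintic, containing a line $L$. For these types one would have to study the equations of the slice as well.

\section{Preliminaries}
In this section and the next, we fix a type $(d,\chi)$ with $d\le5$ and $\chi\le1$, and we put $\mu=(\chi+\alpha)/d$.

We use the following standard facts about a pure one-dimensional sheaf $F$. A nonzero section generates the structure sheaf of a plane curve, and $\chi(\cO_Y)=k(3-k)/2$ for a curve $Y$ of degree $k$. The dual $F^D=\mathcal{E}xt^1(F,\omega_{\PP^2})$ is pure of the same degree, with $F^{DD}\simeq F$ and $H^i(F^D)\simeq H^{1-i}(F)^*$. Finally, $H^1$ is right exact on sheaves of dimension at most one.

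\subsection{Stability and Vanishing}
The \emph{slope} of a one-dimensional sheaf $F$ is $\chi(F)/d(F)$. For a pair $(s,F)$, we write
\[
0\longrightarrow\cO_C\stackrel{s}{\longrightarrow}F\longrightarrow Q\longrightarrow0,\qquad e=\deg C.
\]
Let $\mu_{\max}(F)$ be the largest slope of a nonzero subsheaf of $F$. Let $\mu_{\min}(Q)$ be the smallest slope of a one-dimensional quotient of $Q$, or $\infty$ if there is none. If $F'$ contains $s$, then \eqref{eq:def} says that $\chi(F/F')\ge\mu\, d(F/F')$, and it forces the slope of $F'$ to be less than $\mu$. Otherwise it says that the slope of $F'$ is at most $\mu$. Thus (cf.\ \cite{To}) the pair is $\alpha$-semistable if and only if
\begin{equation}\label{eq:slope}
\mu_{\max}(F)\le\mu\le\mu_{\min}(Q),
\end{equation}
and it is $\alpha$-stable if and only if both inequalities are strict. In particular, stability changes only at walls.

\begin{lemm}\label{lem:van}
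Let $(s,F)$ be $\alpha$-semistable.
\begin{enumerate}
\item If $Q$ is one-dimensional, then $\mu>-\frac12$, and either $e=3$ and $\chi=1$, or $e=4$ and $d=5$.
\item $H^1(Q)=0$.
\item $\Ext^2(F,F)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Since $e<d$, inequality \eqref{eq:def} for $\cO_C$ gives $(3-e)/2<\chi/d\le\frac12$. Hence $e$ is $3$ or $4$, and the assertions follow because $\mu>\chi/d$.

(2) Suppose not, and let $\bar Q$ be the quotient of $Q$ by its zero-dimensional torsion. Then $\bar Q^D$ has a nonzero section, which generates some $\cO_Y$. By (1), $Y$ has degree $k\le2$. The dual map $\bar Q\to\cO_Y^D$ is generically surjective, so its image has slope at most $(k-3)/2\le-\frac12<\mu$. This contradicts \eqref{eq:slope}.

(3) We first show that $H^0(F(-3))=0$. Otherwise $F$ contains $\cO_Y(3)$ for a curve $Y$ of degree $1\le k\le5$, and $\chi(\cO_Y(3))=k(9-k)/2\ge4$. Dividing $F/\cO_Y(3)$ by its zero-dimensional torsion, we obtain a pure quotient $F''$ with $d(F'')\le4$ and $\chi(F'')\le-3$. The image of $s$ in $F''$ generates the structure sheaf of a possibly empty curve of degree at most $4$, which has $\chi\ge-2$. Its cokernel is a quotient of $Q$, which has $\chi\ge0$ by (2). So $\chi(F'')\ge-2$, a contradiction.

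Every map $F\to F(-3)$ therefore kills $s$ and factors through $Q$. By \eqref{eq:slope}, a nonzero image would have slope at least $\mu$ and at most $\mu-3$. Hence $\Hom(F,F(-3))=0$, and we conclude by Serre duality.
\end{proof}

\subsection{Deformations of Pairs}
We recall the construction of the moduli spaces (\cite{LP1}, \cite[\S\S3--4]{Wa}). Fix $m\gg0$, and let $V=\CC^{dm+\chi}$ and $G=GL(V)$. There is a quasi-projective scheme $R^\alpha$ parameterizing $\alpha$-semistable pairs together with an isomorphism $H^0(F(m))\simeq V$. The space $\bM^\alpha(d,\chi)$ is the good quotient $R^\alpha\git G$. The closed orbits are those of the pairs which are the direct sum of their Jordan-H\"older factors. We do not take $s$ up to scalars, since the center of $G$ does this. So the stabilizer of a point is the group of automorphisms of $F$ fixing $s$, that is, of invertible elements of $1+\Hom(Q,F)$. By \eqref{eq:slope}, it is trivial for a stable pair.

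\begin{prop}\label{prop:smooth}
The scheme $R^\alpha$ is smooth for every $\alpha>0$. The normal space $N$ to the orbit of $(s,F)$ fits into an exact sequence, equivariant for the stabilizer,
\begin{equation}\label{eq:N}
0\to\Hom(Q,F)\to\End(F)\to H^0(F)\to N\to\Ext^1(F,F)\stackrel{\rho}{\to}H^1(F)\to0,
\end{equation}
where $\rho(\epsilon)=\epsilon\circ s$.
\end{prop}

\begin{proof}
On the subspace $H^1(\mathcal{E}nd\,F)\subset\Ext^1(F,F)$, the map $\rho$ is induced by the evaluation $\mathcal{E}nd\,F\to F$ at $s$. The cokernel of the evaluation is a quotient of $Q$, so its $H^1$ vanishes. Hence $\rho$ is surjective.

Let $A'\to A$ be an extension of Artin local $\CC$-algebras with one-dimensional kernel, and let $(s_A,F_A)$ be a deformation of $(s,F)$ over $A$. Since $\Ext^2(F,F)=0$, the sheaf $F_A$ lifts to $A'$. The obstruction to lifting $s_A$ lies in $H^1(F)$, and changing the lifted sheaf by $\epsilon\in\Ext^1(F,F)$ changes this obstruction by $\rho(\epsilon)$. So $s_A$ lifts for a suitable choice. A basis of $H^0(F_A(m))$ also lifts, as $H^1(F(m))=0$. Thus $R^\alpha$ is smooth.

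The space $N$ consists of the first order deformations of $(s,F)$. We have just seen that their images in $\Ext^1(F,F)$ form $\ker\rho$. Those which leave $F$ constant form $H^0(F)/\End(F)s$. This gives \eqref{eq:N}.
\end{proof}

We use the slice theorem in the following form.

\begin{prop}[Luna \cite{Lu}]\label{prop:luna}
Let a reductive group $G$ act on a smooth scheme $R$ of finite type with a good quotient. Let $r_0$ be a point with closed orbit, $T$ its stabilizer, and $N$ the normal space to the orbit. Then there are a $T$-invariant affine locally closed subvariety $S\ni r_0$ and a $T$-equivariant map $(S,r_0)\to(N,0)$ such that $U=S\git T$ is \'etale over $R\git G$ and over $N\git T$, and
\begin{equation}\label{eq:luna}
U\times_{R\git G}R\simeq G\times^TS,\qquad U\times_{N\git T}N\simeq S.
\end{equation}
\end{prop}

Taking $T$ trivial, we see that $\bM^\alpha(d,\chi)$ is smooth whenever $\alpha$ is not a wall.

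\section{Wall-Crossing of the Moduli Spaces of Pairs}
In this section, we determine the strictly semistable pairs and then cross all walls by one argument.

\subsection{The Walls}
We call a strictly semistable pair \emph{split} if it is the direct sum of its Jordan-H\"older factors.

\begin{lemm}\label{lem:walls}
The walls are the numbers $\alpha=d\chi_2/d_2-\chi$, where the types $(d_1,\chi_1)$ and $(d_2,\chi_2)$ are
\begin{enumerate}
\item[(a)] $(3,0)$ and $(d-3,1)$, if $\chi=1$ and $d=4$ or $5$;
\item[(b)] $(4,\chi-k)$ and $(1,k)$ with $\chi/5<k\le\chi+2$, if $d=5$.
\end{enumerate}
The split pairs at such a wall are exactly the sums $(s,F_1)\oplus(0,F_2)$ with $(s,F_1)\in\bM^\infty(d_1,\chi_1)$ and $F_2\in\bM(d_2,\chi_2)$.
\end{lemm}

\begin{proof}
A split pair has the form $(s,F_1)\oplus(0,F_2)$, where $(s,F_1)$ is $\alpha$-stable and $F_2\ne0$ is a sum of stable sheaves of slope $\mu$. Its cokernel $Q=Q_1\oplus F_2$ is one-dimensional, so Lemma \ref{lem:van}(1) applies.

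If $e=3$, then $\chi(Q)=1$ and $\mu>0$. By \eqref{eq:slope}, every nonzero summand of $Q$ has positive Euler characteristic. So $Q$ is indecomposable, that is, $Q_1=0$ and $F_2$ is stable. This is case (a). If $e=4$, then $Q$ has type $(1,\chi+2)$. So $F_2$ has type $(1,k)$ with $k=\mu>\chi/5$, and $Q_1$ has finite length $\chi+2-k$. This is case (b).

In particular, there are no walls when $d\le4$ and $\chi\le0$. This applies to each type $(d_1,\chi_1)$ in the list, so its $\alpha$-stable pairs are its $\infty$-stable pairs. The lemma follows, since different entries of the list give different values of $\alpha$.
\end{proof}

Fix a wall $\alpha$, and let $\alpha^-<\alpha<\alpha^+$ lie in the adjacent chambers. Note that $\Hom(F_2,F_1)=0$ in Lemma \ref{lem:walls}, because $\mu_{\max}(F_1)<\mu$.

\begin{lemm}\label{lem:split}
\begin{enumerate}
\item An $\alpha$-semistable pair which is not split is stable for $\alpha^+$ or for $\alpha^-$.
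\item The stabilizer of a split pair is the group $T=\CC^*$ of scalars on $F_2$. It acts on $N=N_0\oplus N_+\oplus N_-$ with weights $0,1,-1$, and
\[
\dim N_+=d_1d_2+\chi_2,\qquad\dim N_-=d_1d_2.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If the pair is stable on neither side, then both inequalities in \eqref{eq:slope} are equalities. So there are a subsheaf $F'$ of $F$ and a quotient $F''$ of $Q$, both of slope $\mu$. As there are only two Jordan-H\"older factors, $F'\simeq F_2\simeq F''$ and $\ker(F\to F'')\simeq F_1$. Since $\Hom(F_2,F_1)=0$, the composite $F'\to F''$ is nonzero, hence an isomorphism. So the pair is split.

(2) Since $Q_1$ has finite length, $\Hom(Q,F)=\End(F_2)=\CC$. This gives the stabilizer. The terms of \eqref{eq:N} have weights $0,\pm1$, and $\Hom(Q,F)$ has weight $0$. Taking the parts of weight $\pm1$ and using $\Ext^2(F,F)=0$, we get
\[
\dim N_+=\chi(F_2)-\chi(F_1,F_2),\qquad\dim N_-=-\chi(F_2,F_1).
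\]
By Riemann-Roch, $\chi(F_1,F_2)=\chi(F_2,F_1)=-d_1d_2$.
\end{proof}

\subsection{Crossing a Wall}
Write $\bM^\alpha=\bM^\alpha(d,\chi)$ and $\bM^\pm=\bM^{\alpha^\pm}(d,\chi)$. Let $\Sigma\subset\bM^\alpha$ be the closed locus of split pairs. The open inclusions $R^{\alpha^\pm}\subset R^\alpha$ induce morphisms $\bM^\pm\to\bM^\alpha$, which are isomorphisms away from $\Sigma$. Let $\Omega^\pm\subset\bM^\pm$ be the inverse image of $\Sigma$. These loci carry the reduced structure.

\begin{theo}\label{thm:flip}
In the diagram
\[
\xymatrix@R=14pt{&\bM^+\times_{\bM^\alpha}\bM^-\ar[ld]\ar[rd]&\\
\bM^+\ar[rd]&&\bM^-\ar[ld]\\
&\bM^\alpha&}
\]
the upper arrows are the blow-ups along $\Omega^+$ and $\Omega^-$, with common exceptional divisor $\Omega^+\times_\Sigma\Omega^-$. The centers $\Omega^+$ and $\Omega^-$ are projective bundles, with fibers $\PP^{d_1d_2+\chi_2-1}$ and $\PP^{d_1d_2-1}$, over the smooth variety
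\[
\Sigma\simeq\bM^\infty(d_1,\chi_1)\times\bM(d_2,\chi_2).
\]
\end{theo}

\begin{proof}
Apply Proposition \ref{prop:luna} to $R^\alpha$ at a split pair. Write $V=V_1\oplus V_2$ with $V_i=H^0(F_i(m))$, so that $t\in T$ acts on $V$ as $(1,t)$. Let $r\in S$ be any point, with pair $(s,F)$ and with image $(z,x,y)\in N_0\oplus N_+\oplus N_-$. We claim that
\begin{equation}\label{eq:claim}
r\text{ is $\alpha^+$-stable}\iff x\ne0,\qquad r\text{ is $\alpha^-$-stable}\iff y\ne0.
\end{equation}

Suppose that $y=0$. By \eqref{eq:luna}, $t\cdot r$ has a limit in $S$ as $t\to0$. The limit sheaf is $F/F'\oplus F'$, where $F'$ is the image of $V_2\otimes\cO(-m)$ in $F$ \cite[Lemma 4.4.3]{HL}. The limit section is $T$-invariant, so it lies in $F/F'$. By \eqref{eq:slope} for the limit pair, $F'$ has slope $\mu$. Hence $r$ is not $\alpha^-$-stable.

Suppose that $x=0$. Now the limit exists as $t\to\infty$. The $V_2$-component of $s:H^0(\cO(m))\to V$ is multiplied by $t$, so it must vanish. Thus $s$ lies in the subsheaf $F'$ generated by $V_1$. The limit is $(s,F')\oplus(0,F/F')$, so $F/F'$ has slope $\mu$. Hence $r$ is not $\alpha^+$-stable.

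If $(x,y)\ne(0,0)$, then $r$ has trivial stabilizer by \eqref{eq:luna}, so it is not split. When exactly one of $x,y$ vanishes, \eqref{eq:claim} now follows from Lemma \ref{lem:split}(1). When neither vanishes, the orbit of $(z,x,y)$ is a whole fiber of $N\to N\git T$. Then $G\cdot r$ is a whole fiber of $R^\alpha\to\bM^\alpha$, so it is closed. As $r$ is not split, it is $\alpha$-stable, and hence stable on both sides. This proves \eqref{eq:claim}.

Good quotients commute with \'etale base change. So by \eqref{eq:luna} and \eqref{eq:claim}, the maps $\bM^\pm\to\bM^\alpha$ and $X^\pm\to N\git T$ become isomorphic over $U$, where $X^+=\{x\ne0\}/T$ and $X^-=\{y\ne0\}/T$. The invariants of $T$ on $N$ are generated by the coordinates of $z$ and of $w=x\otimes y$, and
\begin{align*}
X^+&=\{(z,[x],w): w\in x\otimes N_-\},\\
X^-&=\{(z,[y],w): w\in N_+\otimes y\},\\
X^+\times_{N\git T}X^-&=\{(z,[x],[y],w): w\in\CC\cdot x\otimes y\}.
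\end{align*}
The last equality holds as schemes, since the subbundles $x\otimes N_-$ and $N_+\otimes y$ meet in constant rank one. Thus $X^\pm$ is a vector bundle over $N_0\times\PP(N_\pm)$, and the fiber product is the blow-up of its zero section. The locus $\Sigma$ corresponds to $\{w=0\}=N_0$, the loci $\Omega^\pm$ to the zero sections, and the exceptional divisor is $N_0\times\PP(N_+)\times\PP(N_-)$.

Whether a given morphism is the blow-up of a given subscheme can be checked \'etale locally on the target. So the first assertion holds, $\Sigma$ is smooth, and $\Omega^\pm\to\Sigma$ is \'etale locally trivial with fiber $\PP(N_\pm)$. By Lemma \ref{lem:walls}, the direct sum morphism $\bM^\infty(d_1,\chi_1)\times\bM(d_2,\chi_2)\to\Sigma$ is bijective, so it is an isomorphism by Zariski's main theorem. The second factor is the space of lines or of conics \cite{LP2}. Hence $\Sigma$ is a smooth projective rational variety. Its Brauer group vanishes, so $\Omega^\pm$ are projectivizations of vector bundles.
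\end{proof}

For $d=4,5$ and $\chi=\pm1$, Lemma \ref{lem:walls} and Theorem \ref{thm:flip} give the following complete list. This proves Theorem \ref{thm:main}(1).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(d,\chi)$&$\alpha$&$(d_1,\chi_1),\ (d_2,\chi_2)$&$\Sigma$&fibers of $\Omega^+,\ \Omega^-$\\
\hline
$(4,1)$&$3$&$(3,0),\ (1,1)$&$\bB(3,0)\times\PP^2$&$\PP^3,\ \PP^2$\\
\hline
$(5,1)$&$14$&$(4,-2),\ (1,3)$&$\bB(4,0)\times\PP^2$&$\PP^6,\ \PP^3$\\
&$9$&$(4,-1),\ (1,2)$&$\bB(4,1)\times\PP^2$&$\PP^5,\ \PP^3$\\
&$4$&$(4,0),\ (1,1)$&$\bB(4,2)\times\PP^2$&$\PP^4,\ \PP^3$\\
&$\frac32$&$(3,0),\ (2,1)$&$\bB(3,0)\times\PP^5$&$\PP^6,\ \PP^5$\\
\hline
$(5,-1)$&$6$&$(4,-2),\ (1,1)$&$\bB(4,0)\times\PP^2$&$\PP^4,\ \PP^3$\\
&$1$&$(4,-1),\ (1,0)$&$\bB(4,1)\times\PP^2$&$\PP^3,\ \PP^3$\\
\hline
\end{tabular}
\end{center}

Starting from Proposition \ref{prop:PT} and crossing these walls, we also obtain the following.

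\begin{coro}\label{cor:irr}
For $d=4$ or $5$, the space $\bM^{0^+}(d,\pm1)$ is smooth and irreducible of dimension $d^2\pm1$.
\end{coro}

\section{The Forgetful Morphism and the Brill-Noether Locus}
Suppose that $d$ and $\chi$ are coprime. By \eqref{eq:slope}, a pair $(s,F)$ is $0^+$-stable if and only if $F$ is stable. There is a universal sheaf $\cF$ on $\bM(d,\chi)\times\PP^2$ \cite[\S4.6]{HL}. Choose a map of vector bundles $\varphi:K^0\to K^1$ on $\bM(d,\chi)$ which computes the cohomology of $\cF$ after any base change. A family of $0^+$-stable pairs is then the same as a morphism $f$ to $\bM(d,\chi)$ together with a line subbundle of $f^*K^0$ killed by $\varphi$. Therefore, as schemes,
\begin{equation}\label{eq:ker}
\bM^{0^+}(d,\chi)=\{[v]\in\PP(K^0):\varphi(v)=0\}.
\end{equation}
In particular, the scheme-theoretic fiber over $F$ is $\PP(H^0(F))$.

From now on, let $d=4$ or $5$, let $\bM=\bM(d,1)$, and take $\varphi$ on $\bM$. Then $\operatorname{rk}K^0=\operatorname{rk}K^1+1$. Since $\xi$ is surjective, $\bM$ is irreducible. Since $\Ext^2(F,F)=0$, it is smooth of dimension $d^2+1$. The map $F\mapsto F^D$ identifies $\bM$ with $\bM(d,-1)$ \cite[Theorem 13]{Ma1}, and by relative duality the transpose $\varphi^t$ computes the cohomology of the dual family. So \eqref{eq:ker} also gives
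\begin{equation}\label{eq:coker}
\eta:\bM^{0^+}(d,-1)=\{[u]\in\PP(K^{1*}):\varphi^t(u)=0\}\longrightarrow\bM.
\end{equation}
Let $\bM_k=\{F:h^0(F)=k\}$, with the reduced structure. On $\bM_k$ the rank of $\varphi$ is constant, so $\xi$ is a $\PP^{k-1}$-bundle and $\eta$ is a $\PP^{k-2}$-bundle over it. The \emph{Brill-Noether locus} $W\subset\bM$ is the zero scheme of the maximal minors of $\varphi$. Its support $\{h^0(F)\ge2\}$ is the image of $\eta$.

The next lemma is known (\cite{DM,Ma2}; see also \cite{CC2}). We prove it by a form of the base point free pencil trick.

\begin{lemm}\label{lem:strata}
We have $\bM_k=\emptyset$ for $k\ge d-1$. If $d=5$, then $\bM_3\simeq\bM^{0^+}(5,-4)\simeq\bB(5,1)$, which has dimension $21$.
\end{lemm}

\begin{proof}
Suppose that $h^0(F)\ge3$. Then $F^D$ has independent sections $s_1,s_2$. Being stable of negative slope, $F^D$ contains no $\cO_Y$ with $\deg Y\le2$. So no nonzero section is killed by a nonzero form of degree at most $2$. It follows that in a nontrivial relation $l_1s_1+l_2s_2=0$ with linear forms $l_i$, these forms are independent. A second such relation $l_1's_1+l_2's_2=0$ gives $(l_1l_2'-l_2l_1')s_1=0$. Hence $l_1l_2'=l_2l_1'$, and the two relations are proportional. Therefore $h^1(F(-1))=h^0(F^D(1))\ge5$, and
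\[
h^0(F(-1))\ge5+(1-d)>0.
\]
So $F(-1)$ underlies a pair in $\bM^{0^+}(d,1-d)$. This type has no walls by Lemma \ref{lem:walls}. By Proposition \ref{prop:PT}, the space is empty for $d=4$, where $n=-1$, and it is $\bB(5,1)$ for $d=5$.

Conversely, let $(s,F(-1))\in\bM^{0^+}(5,-4)$. Dualizing $0\to\cO_C\to F(-1)\to\CC_p\to0$ gives $F^D\simeq I_{p/C}(1)$, where $p$ is a point on a quintic $C$. Counting lines and conics through $p$, we find $h^0(F^D)=2$ and $h^0(F^D(1))=5$. That is, $h^0(F)=3$ and $h^0(F(-1))=1$. Thus $h^0(F)\ge4$ never occurs, and the projective morphism $\bM^{0^+}(5,-4)\to\bM$ has image $\bM_3$. Its nonempty fibers are reduced points by \eqref{eq:ker}, so it is a closed embedding.
\end{proof}

\begin{theo}\label{thm:forget}
The locus $W$ is reduced and irreducible of codimension two, and $\eta$ maps $\bM^{0^+}(d,-1)$ onto $W$, isomorphically over the dense open subset $\bM_2$. The morphism $\xi$ is the blow-up of $\bM$ along $W$, and its exceptional divisor is irreducible.
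\end{theo}

\begin{proof}
Near a point of $\bM_2$, row and column operations reduce $\varphi$ to the sum of an identity matrix and a $1\times2$ matrix $(f,g)$. There both $W$ and the scheme \eqref{eq:coker} are given by $f=g=0$. So $\eta$ is an isomorphism onto $W$ away from $\bM_3$. By Lemma \ref{lem:strata}, $\eta^{-1}(\bM_3)$ is empty if $d=4$ and has dimension $22<24$ if $d=5$. By Corollary \ref{cor:irr}, $W$ is therefore irreducible of dimension $d^2-1$, and it is smooth along the dense open subset $\bM_2$. Being determinantal of the expected codimension, $W$ is Cohen-Macaulay, and so it is reduced.

By Cramer's rule, the vector $v$ of signed maximal minors of $\varphi$ spans $\ker\varphi$ away from $W$. The blow-up of the ideal of these minors is the closure of the graph of $[v]$ in $\PP(K^0)$. By \eqref{eq:ker} and Corollary \ref{cor:irr}, $\bM^{0^+}(d,1)$ is an integral closed subscheme of $\PP(K^0)$ which coincides with this graph over $\bM\setminus W$. Hence it is the blow-up.

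In particular, $\xi^{-1}(W)$ is a Cartier divisor, of pure dimension $d^2$. Its open subset $\xi^{-1}(\bM_2)$ is a $\PP^1$-bundle over an irreducible variety. The complement $\xi^{-1}(\bM_3)$ is empty if $d=4$ and has dimension $23<25$ if $d=5$. So $\xi^{-1}(W)$ is irreducible.
\end{proof}

For $d=4$, we conclude that the center $W=\bM_2\simeq\bM^{0^+}(4,-1)\simeq\bB(4,1)$ is smooth. For $d=5$, the exceptional divisor consists of a $\PP^1$-bundle over $\bM_2$, which is open and dense in $\bM^{0^+}(5,-1)$, and a $\PP^2$-bundle over $\bM_3\simeq\bM^{0^+}(5,-4)$. This completes the proof of Theorem \ref{thm:main}.

\section{Betti Numbers}
We finish by recovering the formulas of \cite[\S5]{CC}, by the argument given there. Let $P$ denote the virtual Poincar\'e polynomial, normalized so that $P(\PP^{k-1})=[k]:=1+q+\dots+q^{k-1}$. For $0\le n\le d+1$, put
\[
b_{d,n}=P(\bB(d,n))=\left[\tbinom{d+2}{2}-n\right]\cdot P(\mathrm{Hilb}^n(\PP^2)).
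\]

\begin{coro}
The Poincar\'e polynomials of $\bM(4,1)$ and $\bM(5,1)$ are
\begin{align*}
P(\bM(4,1))&=b_{4,3}-q^3[3]\,b_{3,0}-q\,b_{4,1},\\
P(\bM(5,1))&=b_{5,6}-q^4[3]\bigl([3]\,b_{4,0}+[2]\,b_{4,1}+b_{4,2}\bigr)-q^6[6]\,b_{3,0}\\
&\qquad-q\bigl(b_{5,4}-q^4[3]\,b_{4,0}\bigr).
\end{align*}
\end{coro}

\begin{proof}
Compare $\xi$ and $\eta$ over each $\bM_k$. Since $[k]-q[k-1]=1$, we get $P(\bM)=P(\bM^{0^+}(d,1))-qP(\bM^{0^+}(d,-1))$. By Theorem \ref{thm:flip}, $P(\bM^+)-P(\bM^-)=q^{d_1d_2}[\chi_2]\,P(\Sigma)$ at each wall. It remains to sum over the table in \S3.
\end{proof}

At $q=1$, these formulas give the Euler characteristics $192$ and $1695$.

\end{document}
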